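\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorems \ref{thm:rank} and \ref{thm:indep}}
\newtheorem*{introB}{Theorems \ref{thm:cut} and \ref{thm:skew}}
\newtheorem*{introC}{Theorem \ref{thm:exp} and Corollary \ref{cor:unique}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\title{Completion of matrices of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the algebraic matroid of the $m\times n$ matrices of rank at most $r$,
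for all ranks and all patterns of observed entries, up to lower-order terms.
A condition of Hall type is necessary for a pattern to be independent in rank $r$.
We show that it is sufficient for independence in rank $r+O(D^{6/7}\log m)$,
where $D$ bounds the number of observed entries in a column, and we prove a matching
min--max formula for the rank function. We also prove a regularity lemma for the flats
of this matroid, of its skew-symmetric analogue, and of the generic rigidity matroid.
It implies that the three rank functions obey the same asymptotic formula and are
continuous in the cut distance. It also implies that every strong expander determines
a generic low-rank matrix from asymptotically the fewest possible entries.

\smallskip
\noindent\textbf{MSC Classes:} 15A83, 05B35, 52C25
\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe some entries of an $m\times n$ matrix and know that its rank is
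at most $r$. For a generic complex matrix, the amount of information in the observations
depends only on the pattern $E\subseteq[m]\times[n]$ of observed positions.
It is measured by the rank $\rk_r(E)$ of $E$ in the algebraic matroid of the
determinantal variety. The matrix has finitely many completions exactly when $E$ is
spanning. Generic data on $E$ can be completed to rank at most $r$ exactly when $E$ is
independent, and the least such $r$ is the \emph{generic completion rank} of $E$ \cite{BBS}.

This matroid was connected to rigidity theory in \cite{SC,KTT,KNN}.
For $r=1$ it is graphic. Bernstein \cite{Ber} characterized its independent sets for $r=2$,
together with those of its skew-symmetric analogue.
For larger $r$ there is a description when $m-r\le3$ \cite{BDGGL}, and there are results on special
families of patterns \cite{NT} and on highly connected ones \cite{GJJV}.
For an arbitrary pattern, counting entries in submatrices determines the generic
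completion rank within a factor of two. Such counts can be wrong by a
constant factor (Example \ref{ex:hexagon}). We give a condition that removes this factor.

Let $U$ be a generic $m\times r$ matrix, and let $E_j\subseteq[m]$ be the set of observed
positions in column $j$. For a subspace $P\subseteq\cc^m$, let $P|_{E_j}$ be its projection to the
coordinates in $E_j$. Define
\[
\mu_r(E)=\min_{P}\Big(r\codim P+\sum_{j=1}^n\dim P|_{E_j}\Big),
\]
where $P$ ranges over the subspaces containing the columns of $U$.
The first term counts the ways to move $U$ modulo $P$, and the second counts what is
observed when the columns of the matrix move inside $P$.
Taking $P=\cc^m$ gives $\mu_r(E)\le|E|$.
We say that $E$ satisfies the \emph{subspace condition in rank $r$} if equality holds.
Our main result is the following.

\begin{introA}
Let $E\subseteq[m]\times[n]$ have at most $D$ entries in each column, and let $r\ge1$. Then
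\[
\mu_r(E)-9D^{6/7}(m+n)\le\rk_r(E)\le\mu_r(E).
\]
If $E$ is independent in rank $r$, then it satisfies the subspace condition in rank $r$.
If it satisfies the subspace condition in rank $r$, then it is independent in every rank
greater than $r+20D^{6/7}\log m$.
\end{introA}

So the subspace condition determines the generic completion rank of every pattern within
$O(m^{6/7}\log m)$. For a square pattern with at least a constant times $Dn$ entries, it does
so within a factor $1+o(1)$ once $D/\log^7m\to\infty$.
The description is asymptotic, and it says nothing new about a fixed small rank such as $r=3$.

The number $\mu_r(E)$ is a noncommutative rank in the sense of \cite{FR}.
Work of Schofield \cite{Sch} and Crawley-Boevey \cite{CB} on quiver representations shows that
formulas of this kind become exact in the limit where every column is repeated many times.
For general matrices of linear forms, the ordinary and noncommutative ranks can differ by a constant factor.
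The point of our theorem is that here no repetition is needed.

Although $\mu_r$ is defined by linear algebra, for dense patterns it depends only on coarse
combinatorial data. The same function also governs skew-symmetric completion and rigidity.
For a graph $G$ on $[N]$, let $\widetilde G\subseteq[N]\times[N]$ be its set of ordered adjacent pairs.
Two graphs on $[N]$ are \emph{$\eta$-close} if their numbers of edges between any two
disjoint vertex sets differ by at most $\eta N^2$. We regard patterns as bipartite graphs.

\begin{introB}
Let $G$ be a graph on $[N]$. Its rank in the matroid of skew-symmetric matrices of even rank $r$,
and its rank in the generic $r$-dimensional rigidity matroid, both equal
$\frac12\mu_r(\widetilde G)+o(N^2)$, uniformly in $G$ and $r$.
For every $\eps>0$ there is $\eta>0$ such that, in these matroids and in the rectangular one,
$\eta$-close graphs have ranks within $\eps N^2$ and generic completion ranks within $\eps N$.
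\end{introB}

Both statements come from a structure theorem for flats (Theorem \ref{thm:flats}),
which also applies to sparse expanders.

\begin{introC}
For every $\eps>0$ there is $\eta>0$ with the following properties.
\begin{enumerate}
\item Let $E\subseteq[n]\times[n]$ have $k$ entries in each row and column and second singular
value at most $\eta k$. If $r\le n$ and $|E|\ge(1+\eps)r(2n-r)$, then a generic matrix of rank $r$
is uniquely determined by its entries in $E$.
\item Let $G$ be a $k$-regular graph on $N$ vertices whose nontrivial eigenvalues have absolute
value at most $\eta k$. If $d<N$ and $|G|\ge(1+\eps)\big(dN-\binom{d+1}2\big)$, then $G$ is
generically rigid in $\mathbb R^d$.
\end{enumerate}
\end{introC}

Apart from the factor $1+\eps$, both counts are necessary. For example, every
$k$-regular Ramanujan graph is rigid in dimension $(\frac12-o(1))k$ as $k\to\infty$.
Expanders were studied as sampling patterns in \cite{BJ} and as frameworks in \cite{KLM1,KLM2}.
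As far as we know, earlier results for arbitrary expanders lose at least a constant factor.
Peled and Peleg \cite{PP} reached the constant $\frac12$ for random graphs of density $o(N^{-1/2})$.

Our approach is to differentiate linear dependencies with respect to the generic parameters.
Before doing so we delete a few columns or vertices, so that each remaining one controls only a
space of small dimension. Differentiation is used in this way by Gortler, Healy and Thurston \cite{GHT}.
The deletion step is in the spirit of pinning in statistical physics \cite{CKPZ} and of stationarity
arguments for secant varieties \cite{BC}.

Section \ref{sec:stress} restates completion as a problem about subspace arrangements.
Section \ref{sec:arr} solves that problem and proves the main result.
Section \ref{sec:flats} treats flats, skew-symmetric matrices and rigidity.
Section \ref{sec:exp} treats expanders.

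\section{Completion and subspace arrangements}\label{sec:stress}

This section sets up notation and proves the easy inequality. Its most important part is
Lemma \ref{lem:diff}, which we will apply to several different spaces.
\emph{Generic} means having algebraically independent entries over $\mathbb Q$.

Let $(U,V)$ be a generic pair of matrices of sizes $m\times r$ and $n\times r$.
A \emph{stress} of $E$ is a matrix $\omega$ supported on $E$ with $U^T\omega=0$ and $\omega V=0$.
Stresses are the linear dependencies among the differentials of the entries of $UV^T$ in $E$.
So they form a space of dimension $\sigma_r(E)=|E|-\rk_r(E)$; see \cite{KTT}.
Put $S_j=U^\perp\cap\cc^{E_j}$, where $U^\perp=\ker U^T$. A stress is then a tuple of columns
$\omega_j\in S_j$ with $\sum_jv_{jc}\omega_j=0$ for all $c\le r$.

More generally, let $S_1,\dots,S_n$ be arbitrary subspaces of $\cc^m$.
Let $v_{jc}$, for $j\in[n]$ and $c\ge1$, be indeterminates. Let $K$ be the field they generate over $\cc$, and let
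$K_t$ be the subfield generated by those with $c\le t$. We extend scalars to $K$ without comment.
For $J\subseteq[n]$ define
\[
\Omega(J,t)=\Big\{\omega\in\bigoplus_{j\in J}S_j:\ \sum_{j\in J}v_{jc}\,\omega_j=0\text{ for all }c\le t\Big\},
\]
and let $X(J,t)\subseteq K^m$ be the span of all components $\omega_j$ of all its elements.
Both spaces are defined over $K_t$. They shrink when $J$ shrinks or $t$ grows. Finally, put
\[
\nu_t=\max_{X\subseteq\cc^m}\Big(\sum_{j=1}^n\dim(S_j\cap X)-t\dim X\Big)\ge0 .
\]
Prescribing the dimensions of $X$ and of all $S_j\cap X$ is a constructible condition over $\cc$.
Hence the maximum is unchanged if $X$ ranges over the subspaces of $K^m$.

\begin{lemma}\label{lem:easy}
We have $\dim\Omega([n],t)\ge\nu_t$. For the arrangement $S_j=U^\perp\cap\cc^{E_j}$ we have
$\dim\Omega([n],r)=\sigma_r(E)$ and $\nu_r=|E|-\mu_r(E)$.
\end{lemma}
\begin{proof}
On tuples with $\omega_j\in S_j\cap X$, the defining equations impose at most $t\dim X$ conditions.
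This gives the inequality. For the arrangement of a pattern, replacing $X$ by $X\cap U^\perp$ shows that we
may assume $X=P^\perp$ with $P$ containing the columns of $U$. Then $\dim X=\codim P$ and
$\dim(S_j\cap X)=|E_j|-\dim P|_{E_j}$.
\end{proof}

The subspace condition therefore says that $\sum_j\dim(X\cap\cc^{E_j})\le r\dim X$ for all
$X\subseteq U^\perp$. Taking $X=U^\perp\cap\cc^A$ with $|A|\ge r$ gives the familiar counts
\begin{equation}\label{eq:count}
\sum_j\max(|E_j\cap A|-r,0)\le r(|A|-r).
\end{equation}
The next example, a form of Strassen's equations \cite{Str}, shows that other subspaces are needed.

\begin{ex}\label{ex:hexagon}
Let $m=n=3a$ with $a$ divisible by $3$, and let $E$ omit the three diagonal $a\times a$ blocks.
For $r=4a/3$, all the counts \eqref{eq:count} hold. Indeed, the left side is convex in the numbers of rows that
$A$ takes from the three blocks, so it suffices to check $|A|=r$ and the vectors $(a,a,0)$ and $(a,a,a)$.

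Now let $a\le r<3a/2$. The row spaces of the three blocks $U_1,U_2,U_3$ of $U$ meet in a
space $I$ of dimension $3a-2r$. Let $X$ consist of the triples $(x_1,x_2,x_3)$ for which the vectors
$U_c^Tx_c$ lie in $I$ and sum to zero. Then $\dim X=2\dim I$, while
$\dim(X\cap\cc^{E_j})=\dim I$ for each of the $3a$ columns. So the subspace condition fails.
\end{ex}

\begin{lemma}\label{lem:diff}
Let $\mathbb F$ be a field and let $\calN\subseteq(\mathbb F^m)^n$ be a subspace. Let $x_{jc}$, for $j\in[n]$ and $c\in[t]$, be
indeterminates. Over $\mathbb F(x)$, consider the map
$T\omega=(\sum_jx_{jc}\omega_j)_{c\in[t]}$ on $\calN$. If $X$ is the span of the components of the elements of $\ker T$,
then the image of $T$ contains $X^t$.
\end{lemma}
\begin{proof}
Let $\omega\in\ker T$. Since $\calN$ is defined over $\mathbb F$, it contains $\partial\omega/\partial x_{jc}$.
Differentiating $T\omega=0$ shows that $T(\partial\omega/\partial x_{jc})$ is $-\omega_j$ in position $c$ and zero elsewhere.
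\end{proof}

In particular, the map $\omega\mapsto\sum_jv_{jt}\omega_j$ on $\Omega(J,t-1)$ has kernel $\Omega(J,t)$,
and its image lies between $X(J,t)$ and $X(J,t-1)$. Thus
\begin{equation}\label{eq:step}
\dim X(J,t)\le\dim\Omega(J,t-1)-\dim\Omega(J,t)\le\dim X(J,t-1).
\end{equation}

\section{Rectangular matrices}\label{sec:arr}

In this section we show that Lemma \ref{lem:easy} is nearly tight.
The natural candidate for the best subspace is $X(J,t)$. It depends on the $v_{jc}$,
so the $v_{jc}$ are not generic with respect to it.
Lemma \ref{lem:local} shows that such dependence does little harm in a space of small dimension.
Proposition \ref{prop:core} reduces the problem to one such space for each column.
Theorem \ref{thm:arr} makes all these spaces small at once.
Once $t$ is fixed, we write $v_j=(v_{j1},\dots,v_{jt})$.

\begin{lemma}\label{lem:local}
Let $s,t\ge1$. Let $Q$ be a $k$-dimensional vector space over $K_t$, with subspaces $Q_j$ for $j\in J$.
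Call $q\in\bigoplus_jQ_j\otimes K$ a \emph{solution} if $\sum_jv_{jc}q_j=0$ for all $c\le t+s$, and let $Q^+$
be the span of the components of all solutions. Then the image of $Q^+\otimes K^t$ in
\[
(Q\otimes K^t)\Big/\sum_jQ_j\otimes v_j
\]
has dimension at most $k^4(t+s)/(2s)$.
\end{lemma}
\begin{proof}
Assume $k\ge1$. A solution $q$ is a linear dependence among the vectors
$q_j\otimes(v_{j1},\dots,v_{j,t+s})$, which lie in a space of dimension $k(t+s)$.
Decomposing this dependence into circuits writes $q$ as a sum of solutions with at most
$k(t+s)+1$ nonzero components. So $Q^+$ has a basis consisting of components of such solutions.
Fix one such solution $q$, with support $J_0$, and one of its components $w$.
It suffices to show that the image of $w\otimes K^t$ has dimension at most $k^3(t+s)/(2s)$.

Identify $Q$ with $K_t^k$. Each $Q_j$ is specified by at most $k^2/4$ coordinates on a Grassmannian.
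Hence the $Q_j$ with $j\in J_0$ are defined over a field $L$, with $\cc\subseteq L\subseteq K_t$, whose
transcendence degree over $\cc$ is
\[
\tau\le k^2|J_0|/4\le k^3(t+s)/2 .
\]
Working over $K_t$, let $\Omega_0$ be the space of $p\in\bigoplus_{j\in J_0}Q_j$ with $\sum_jp_j\otimes v_j=0$.
Let $\Xi$ be the space of linear maps $\xi:Q\to K_t^t$ with $\xi(Q_j)\perp v_j$ for all $j\in J_0$.
Let $\calN\subseteq(K_t^t)^n$ be the span of the tuples $(\xi(p_j))_j$ with $p\in\Omega_0$ and $\xi\in\Xi$,
where $p_j=0$ for $j\notin J_0$.

We claim that $\dim\calN\le\tau$. Let $\partial$ be a derivation of $K_t$ that vanishes on $L$.
For $p\in\Omega_0$ we have $\partial p_j\in Q_j$ and
$\sum_j\partial p_j\otimes v_j+\sum_jp_j\otimes\partial v_j=0$. Pairing with $\xi\in\Xi$ gives
\[
\sum_j\xi(p_j)\cdot\partial v_j=0 .
\]
In characteristic zero, the tuples $(\partial v_j)_j$ arising from such derivations form a subspace of
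codimension $\tau$ in $(K_t^t)^n$. The claim follows.

Now apply Lemma \ref{lem:diff} to $\calN$, with $\mathbb F=K_t$ and the indeterminates $v_{jc}$ for $t<c\le t+s$.
Since $q\in\Omega_0\otimes K$, each tuple $(\xi(q_j))_j$ lies in $\calN\otimes K$. It lies in the kernel of $T$
because $q$ is a solution. So the space $Y=\{\xi(w):\xi\in\Xi\otimes K\}$ satisfies $s\dim Y\le\dim\calN\le\tau$.

Finally, $\Xi\otimes K$ is dual to $(Q\otimes K^t)/\sum_{j\in J_0}Q_j\otimes v_j$. Therefore $\dim Y$ is the dimension
of the image of $w\otimes K^t$ in this quotient, which surjects onto the quotient in the statement.
\end{proof}

\begin{prop}\label{prop:core}
Let $s,t\ge1$ and $J\subseteq[n]$. Put $X=X(J,t)$ and $X^+=X(J,t+s)$, and for $j\in J$ put
$k_j=\dim X/X(J\setminus\{j\},t)$. Then
\[
\dim\Omega(J,t)\le\sum_{j\in J}\dim(S_j\cap X)-t\dim X+t\dim(X/X^+)+\frac{t+s}{2s}\sum_{j\in J}k_j^4 .
\]
\end{prop}
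\begin{proof}
Define $T:\bigoplus_{j\in J}S_j\to K^m\otimes K^t$ by $T\omega=\sum_j\omega_j\otimes v_j$. Its kernel
$\Omega(J,t)$ lies in $\bigoplus_j(S_j\cap X)$. It is therefore also the kernel of the restriction
\[
T_X:\bigoplus_{j\in J}(S_j\cap X)\to X\otimes K^t .
\]
We must bound the cokernel of $T_X$ by the last two terms in the statement.

By Lemma \ref{lem:diff}, every $y\in X\otimes K^t$ has a preimage under $T$. The preimage is unique modulo
$\Omega(J,t)$, so its $i$th component has a well-defined class $\phi_i(y)\in S_i/(S_i\cap X)$.
The common kernel of the linear maps $\phi_i$ is exactly the image of $T_X$. Hence
\[
\dim\operatorname{coker}T_X\le t\dim(X/X^+)+\sum_{i\in J}\dim\phi_i(X^+\otimes K^t).
\]

Fix $i$. Let $Q=X/X(J\setminus\{i\},t)$, and let $Q_j$ be the image of $S_j\cap X$ in $Q$.
These spaces are defined over $K_t$, and $\dim Q=k_i$.
By Lemma \ref{lem:diff} for $J\setminus\{i\}$, every element of $X(J\setminus\{i\},t)\otimes K^t$ has a preimage
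whose $i$th component is zero. So $\phi_i$ vanishes on this space. It also vanishes on each
$(S_j\cap X)\otimes v_j$. Thus $\phi_i$ factors through $(Q\otimes K^t)/\sum_jQ_j\otimes v_j$.

Each element of $\Omega(J,t+s)$ has components in $S_j\cap X$, so it projects to a solution in the sense of
Lemma \ref{lem:local}. Hence $X^+$ maps into $Q^+$, and that lemma gives
$\dim\phi_i(X^+\otimes K^t)\le k_i^4(t+s)/(2s)$.
\end{proof}

The maps $\phi_i$ describe the second step of a Wong sequence in the sense of \cite{IKQS}.
We now show that, after small changes to $J$ and $t$, this step is almost trivial.

\begin{thm}\label{thm:arr}
Let $1\le r\le D$, and let $S_1,\dots,S_n\subseteq\cc^m$ have dimension at most $D$. Then
\[
\dim\Omega([n],r)\le(1+3D^{-1/7})\,\nu_r+9D^{6/7}\dim X([n],r).
\]
In particular, $\dim\Omega([n],r)\le\nu_r+9D^{6/7}(m+n)$.
\end{thm}
\begin{proof}
Put $x=\dim X([n],r)$, $\delta=D^{-1/7}$ and $s=\lceil\delta^2D\rceil$. Note that $s\le2\delta^2D$.
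Start from $(J,t)=([n],r)$. In the notation of Proposition \ref{prop:core}, perform the following
moves as long as one applies.
\begin{enumerate}
\item[(a)] If $k_j\ge1$ and $\dim(S_j\cap X)\le\delta Dk_j$ for some $j\in J$, remove $j$ from $J$.
\item[(b)] If $\dim(X/X^+)>\delta x$, replace $t$ by $t+s$.
\end{enumerate}
Each move replaces $X$ by a proper subspace, so the process stops.

A move of type (a) lowers $\dim X$ by $k_j$. It lowers $\dim\Omega(J,t)$ by at most
$\dim(S_j\cap X)\le\delta Dk_j$. So these moves cost at most $\delta Dx$ in total.
There are at most $1/\delta$ moves of type (b), and by \eqref{eq:step} each costs at most $sx$.
So these moves cost at most $2\delta Dx$ in total.

At the end we have $r\le t\le3D$ and $t+s\le5D$. Since (b) does not apply, $t\dim(X/X^+)\le3\delta Dx$.
Since (a) does not apply, $k_j\le\dim(S_j\cap X)/(\delta D)\le1/\delta$ for every $j\in J$. Therefore
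\[
\sum_{j\in J}k_j^4\le\frac{1}{\delta^4D}\sum_{j\in J}\dim(S_j\cap X)\le\frac{\nu_r+Dx}{\delta^4D}.
\]
Adding the cost of the moves to the bound in Proposition \ref{prop:core} gives
\[
\dim\Omega([n],r)\le\nu_r+6\delta Dx+\tfrac52\,\delta^{-6}(\nu_r/D+x).
\]
Since $\delta D=\delta^{-6}=D^{6/7}$, this proves the first inequality.
The second follows from $\nu_r\le nD$ and $x\le m$.
\end{proof}

We are now ready to prove the main result.

\begin{thm}\label{thm:rank}
If $E\subseteq[m]\times[n]$ has at most $D$ entries in each column, then for every $r\ge1$,
\[
\mu_r(E)-9D^{6/7}(m+n)\le\rk_r(E)\le\mu_r(E).
\]
\end{thm}
\begin{proof}
If $r\ge D$, then every $S_j$ is zero and $\rk_r(E)=\mu_r(E)=|E|$.
Otherwise combine Lemma \ref{lem:easy} with Theorem \ref{thm:arr}.
\end{proof}

\begin{thm}\label{thm:indep}
Let $E\subseteq[m]\times[n]$ have at most $D$ entries in each column, and let $r\ge1$.
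If $E$ is independent in rank $r$, then it satisfies the subspace condition in rank $r$.
If it satisfies the subspace condition in rank $r$, then it is independent in every rank $r'>r+20D^{6/7}\log m$.
\end{thm}
\begin{proof}
The first statement follows from Lemma \ref{lem:easy}. For the second we may assume $r'<D\le m$.
Use the arrangement $S_j=U^\perp\cap\cc^{E_j}$, where $U$ has $r$ columns, and write $f(t)=\dim\Omega([n],t)$.
By hypothesis $\nu_t=0$ for all $t\ge r$. For $r<t\le r'$, Theorem \ref{thm:arr} and \eqref{eq:step} give
\[
f(t)\le9D^{6/7}\dim X([n],t)\le9D^{6/7}\big(f(t-1)-f(t)\big).
\]
Hence $f(t)\le f(t-1)\exp(-1/(10D^{6/7}))$. Taking $X=\cc^m$ in the definition of $\nu_r$ gives
$f(r)\le\sum_j\dim S_j\le rm\le m^2$. So $f(r')<1$, that is, $f(r')=0$.
Adding columns to $U$ only shrinks the $S_j$, so $E$ has no nonzero stress in rank $r'$.
\end{proof}

We end the section with a consequence that is needed later. Let $E^{(\ell)}$ be the pattern
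obtained by repeating each row and each column of $E$ exactly $\ell$ times.

\begin{cor}\label{cor:blow}
For fixed $\ell$ we have $\sigma_{\ell r}(E^{(\ell)})\ge\ell^2\sigma_r(E)-O((m+n)^{13/7})$, uniformly in $E$ and $r$.
\end{cor}
\begin{proof}
We may assume $r\le m+n$. Repeating every subspace of an arrangement $\ell$ times, and replacing $r$ by $\ell r$,
multiplies $\nu_r$ by $\ell$. By Lemma \ref{lem:easy} and Theorem \ref{thm:arr}, the new space $\Omega$ has at least
$\ell$ times the dimension of the old one, up to the stated error.
Apply this first to the columns of $E$, keeping $U$ fixed. Then apply it to the rows, keeping the new
$\ell n\times\ell r$ matrix $V$ fixed.
\end{proof}

\section{Flats, skew-symmetric matrices and rigidity}\label{sec:flats}

In this section we vary all parameters at once. Lemma \ref{lem:ops} attaches an algebra to a flat,
and Proposition \ref{prop:semi} uses it to place most circuits of the flat in a graph of bounded complexity.
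This gives the structure theorem, Theorem \ref{thm:flats}, from which we deduce
Theorems \ref{thm:cut} and \ref{thm:skew}.

Fix a sign $\theta=\pm1$ and a generic $N\times r$ matrix $U$ with rows $u_i$. Put $\LL=\mathbb Q(u_{ia})\subseteq\cc$.
We identify a graph $G$ on $[N]$ with its edge set. A \emph{stress} of $G$ is now an $N\times N$ matrix $\omega$ with
$\omega^T=\theta\omega$ and $\omega U=0$ whose off-diagonal support lies in $G$. We also write $\omega(x,y)=x^T\omega y$.
Let $\sigma_r^\theta(G)$ be the dimension of the space of stresses.
Then $\rk_r^\theta(G)=|G|-\sigma_r^\theta(G)$ is the rank function of a matroid on $\binom{[N]}2$.

For $\theta=-1$ this is Kalai's hyperconnectivity matroid \cite{Kal}. For even $r$ it is the algebraic matroid of the
skew-symmetric matrices of rank at most $r$ \cite{BDGGL}. For every $r$, its restriction to a complete bipartite
graph is the rectangular matroid.
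For $\theta=1$, rescale the rows of $U$ so that its first column is all ones. Our stresses become the equilibrium
stress matrices of a generic framework, so we obtain the rigidity matroid in dimension $r-1$.
In each case we call the least $r$ with $\sigma^\theta_r(G)=0$ the generic completion rank of $G$.

A \emph{flex} of $G$ is a matrix $\xi\in\LL^{N\times r}$ such that
\[
Z(\xi)=\xi U^T+\theta U\xi^T
\]
vanishes on $G$ and on the diagonal. Stresses are the linear dependencies among these entries of $Z(\xi)$.
Hence a pair $ij$ lies in the closure of $G$ if and only if $Z(\xi)_{ij}=0$ for every flex $\xi$.
We write $e_1,\dots,e_N$ for the standard basis of $\LL^N$.

\begin{lemma}\label{lem:ops}
Let $H$ be a flat. There are a flex $\xi$ of $H$ with $Z(\xi)_{ij}\ne0$ for all pairs $ij\notin H$, and matrices
$A_{bc}\in\LL^{N\times N}$ for $b,c\in[r]$, such that
\begin{align}
\textstyle\sum_bu_{ib}A_{bc}e_i&=\xi_{ic}e_i&&\text{for all $i$ and $c$},\label{eq:euler}\\
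\omega(A_{bc}x,y)+\theta\,\omega(x,A_{cb}y)&=0&&\text{for all stresses $\omega$ of $H$}.\label{eq:adj}
\end{align}
\end{lemma}
\begin{proof}
Dividing $u_i$ and $\xi_i$ by $u_{i1}$ preserves the zero pattern of $Z(\xi)$. So we may solve the flex equations
over the infinite field $\mathbb Q(u_{ia}/u_{i1})$, choose one solution that is nonzero on all pairs outside $H$, and scale back.
The row $\xi_k$ of the resulting flex is a rational function of $U$. It is homogeneous of degree one in $u_k$, and of degree zero
in each other $u_i$. Define $(A_{bc})_{ki}=\partial\xi_{kc}/\partial u_{ib}$. Then \eqref{eq:euler} is Euler's identity.

Let $\omega$ be a rational matrix with $\omega^T=\theta\omega$, supported on $H$ and the diagonal. Pairing it with $Z(\xi)$ gives
$\sum_{k,l,a}\omega_{kl}\xi_{ka}u_{la}=0$. Differentiating with respect to $u_{ib}$ and $u_{jc}$ gives
\[
\sum_{k,l,a}\omega_{kl}\frac{\partial^2\xi_{ka}}{\partial u_{ib}\partial u_{jc}}u_{la}
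+\sum_k\omega_{kj}(A_{bc})_{ki}+\sum_k\omega_{ki}(A_{cb})_{kj}=0 .
\]
This identity is linear in $\omega$, so it also holds when $\omega$ has entries in $\LL$.
If $\omega U=0$, the first sum vanishes. What remains is \eqref{eq:adj} for $x=e_i$ and $y=e_j$.
\end{proof}

A graph is \emph{semialgebraic of complexity at most $t$} if its vertices are points of $\mathbb R^t$ and adjacency
is given by a Boolean combination of at most $t$ polynomial inequalities of degree at most $t$.

\begin{prop}\label{prop:semi}
Let $H$ be a flat and let $k\ge1$ be an integer. There are a set $B$ of at most $N/k$ vertices and a graph $\Gamma\subseteq H$
that contains every circuit of $H$ avoiding $B$. The graph $\Gamma$ is semialgebraic, with complexity bounded in terms of $k$ alone.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the unital algebra generated by the matrices $A_{bc}$. For $B\subseteq[N]$ put
$W_B=\sum_{i\in B}\mathcal Ae_i$ and $W_i=(\mathcal Ae_i+W_B)/W_B$.
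Start with $B$ empty, and add a vertex $i$ to $B$ whenever $\dim W_i>k$.
Each addition raises $\dim W_B$ by more than $k$. So we end with $|B|\le N/k$ and $\dim W_i\le k$ for all $i$.

Let $\bar e_i\in W_i$ be the class of $e_i$. Put $ij$ in $\Gamma$ if there is a bilinear form $\beta$ on $W_i\times W_j$ with
\begin{equation}\label{eq:beta}
\beta(\bar e_i,\bar e_j)\ne0\quad\text{and}\quad\beta(A_{bc}x,y)+\theta\,\beta(x,A_{cb}y)=0\ \text{ for all }b,c,x,y.
\end{equation}
Transposing $\beta$ shows that this relation is symmetric.

To see that $\Gamma\subseteq H$, put $(x,y)=(\bar e_i,\bar e_j)$ in \eqref{eq:beta}, multiply by $u_{ib}u_{jc}$, and sum over $b$ and $c$.
By \eqref{eq:euler} the result is $Z(\xi)_{ij}\,\beta(\bar e_i,\bar e_j)=0$. Hence $Z(\xi)_{ij}=0$ and $ij\in H$.

Next, take a circuit of $H$ avoiding $B$, and let $\omega$ be its stress. The kernel of $\omega$ contains $e_i$ for $i\in B$.
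It is invariant under $\mathcal A$ by \eqref{eq:adj}, so it contains $W_B$. For each edge $ij$ of the circuit,
$\omega$ therefore induces a form satisfying \eqref{eq:beta}. So the circuit lies in $\Gamma$.

It remains to bound the complexity. Identify each $W_i$ with $\LL^k$, after adding a summand on which all $A_{bc}$ act as zero
if necessary. This does not change $\Gamma$. For an $r\times r$ matrix $\lambda$, let $A^i(\lambda)$ be the matrix of
$\sum_{b,c}\lambda_{bc}A_{bc}$ on $W_i$. The equations in \eqref{eq:beta} say that
\[
A^i(\lambda)^T\beta+\theta\,\beta A^j(\lambda^T)=0\quad\text{for all }\lambda .
\]
We claim that $k^2$ values of $\lambda$ suffice for all pairs $ij$ at once. Choose the values one at a time.
If the solution space for some pair is still too large, the $\lambda$ that fail to shrink it form a proper subspace.
Since $\LL$ is infinite, one $\lambda$ avoids all these subspaces. Each solution space has dimension at most $k^2$, which proves the claim.

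Assign to vertex $i$ the point of $\cc^{1+k+2k^4}$ that records $i$, the vector $\bar e_i$, and the matrices $A^i(\lambda)$ and $A^i(\lambda^T)$
for the chosen $\lambda$. Adjacency is a rank condition on the two points that depends only on $k$ and $\theta$.
Separating real and imaginary parts makes it semialgebraic.
\end{proof}

A \emph{block} of a vertex partition is the set of all pairs joining two given distinct parts.
We use the following regularity lemma of Fox, Gromov, Lafforgue, Naor and Pach.

\begin{thm}[\cite{FGLNP}; see also \cite{FPS}]\label{thm:reg}
For all $\eps>0$ and $t$ there is $C$ with the following property. Every semialgebraic graph on $N$ vertices of complexity at most $t$
has a vertex partition into at most $C$ parts such that all but $\eps N^2$ pairs lie in blocks that are
contained in the graph or disjoint from it.
\end{thm}

\begin{thm}\label{thm:flats}
For every $\eps>0$ there is $C$ such that the following holds for all $N$, $r$, $\theta$ and every flat $H$.
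There are a partition of $[N]$ into at most $C$ parts, and disjoint unions of blocks $F$ and $I$, such that
\begin{enumerate}
\item $F\cup I$ contains all but at most $\eps N^2$ pairs,
\item $F\subseteq H$, and
\item no circuit of $H\cap(F\cup I)$ meets $I$.
\end{enumerate}
Consequently, every graph $G$ with closure $H$ satisfies
\begin{equation}\label{eq:lower}
\rk_r^\theta(G)\ge\rk_r^\theta(F)+|G\cap I| .
\end{equation}
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:semi} with $k=\lceil2/\eps\rceil$. Apply Theorem \ref{thm:reg} with parameter $\eps/2$ to the subgraph of $\Gamma$ induced
on $[N]\setminus B$, and add $B$ as one more part. Among the blocks avoiding $B$, let $F$ be the union of those contained
in $\Gamma$ and let $I$ be the union of those disjoint from $\Gamma$. Then (1) and (2) hold.
A circuit of $H\cap(F\cup I)$ avoids $B$, so it lies in $\Gamma$ and misses $I$. This proves (3).
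Finally, $F\cup(G\cap I)$ lies in $H$, and every element of $G\cap I$ is a coloop of it. This proves \eqref{eq:lower}.
\end{proof}

\begin{thm}\label{thm:cut}
For every $\eps>0$ there is $\eta>0$ such that any two $\eta$-close graphs $G,G'$ on $[N]$ satisfy
$|\rk_r^\theta(G)-\rk_r^\theta(G')|\le\eps N^2$ for all $r$ and $\theta$, and have generic completion ranks
differing by at most $\eps N$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:flats} to the closure of $G$, with parameter $\eps/2$. Since $I$ consists of at most $C^2$ blocks, \eqref{eq:lower} gives
\[
\rk_r^\theta(G')\le\rk_r^\theta(F)+|G'\cap I|+\tfrac\eps2N^2\le\rk_r^\theta(G)+(C^2\eta+\tfrac\eps2)N^2 .
\]
By symmetry the first claim follows. Averaging over all bipartitions shows that $|G|$ and $|G'|$ differ by at most $2\eta N^2$.
So the first claim also holds with $\sigma_r^\theta$ in place of $\rk_r^\theta$.

For the second claim, we show that if $G$ is dependent in rank $r+s$, then $\sigma_r^\theta(G)\ge s^2/2$.
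Let $X_t$ be the span of the columns of the stresses in rank $t$. It is defined over the first $t$ columns of $U$, and
$X_{t+1}$ is a subspace of $X_t$ orthogonal to column $t+1$. Hence $\dim X_t>\dim X_{t+1}$ whenever $X_t\ne0$.
Differentiating with respect to column $t+1$, as in \eqref{eq:step}, gives $\sigma_t^\theta(G)-\sigma_{t+1}^\theta(G)\ge\dim X_{t+1}$.
Summing over $r\le t<r+s$ proves the bound.

So for small $\eta$, if $G$ is dependent in rank $r+s$ with $s\ge\eps N/2$, then $G'$ is dependent in rank $r$.
This proves the claim when $N\ge2/\eps$. For smaller $N$, a small $\eta$ forces $G=G'$.
\end{proof}

\begin{thm}\label{thm:skew}
Uniformly over graphs $G$ on $[N]$, ranks $r$ and signs $\theta$,
\[
\rk_r^\theta(G)=\tfrac12\mu_r(\widetilde G)+o(N^2).
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:rank}, it suffices to show that $\sigma_r^\theta(G)=\frac12\sigma_r(\widetilde G)+o(N^2)$.
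Specialize $V=U$ and split each stress of $\widetilde G$ into its symmetric and skew-symmetric parts. This gives
\[
\sigma_r(\widetilde G)\le\sigma_r^{1}(G)+\sigma_r^{-1}(G).
\]
So it suffices to prove the upper bound $\sigma_r^\theta(G)\le\frac12\sigma_r(\widetilde G)+o(N^2)$ for both signs.

Fix $\eps>0$ and apply Theorem \ref{thm:flats} to the closure of $G$. By \eqref{eq:lower},
\[
\sigma_r^\theta(G)\le\sigma_r^\theta(F)-|F\setminus G|+\eps N^2 .
\]
Deleting an entry lowers the dimension of the stress space by at most one, so
$\sigma_r(\widetilde G)\ge\sigma_r(\widetilde F)-2|F\setminus G|$. It remains to prove
$\sigma_r^\theta(F)\le\frac12\sigma_r(\widetilde F)+\eps N^2+o(N^2)$.

Let $\ell=\lceil1/\eps\rceil$. Deleting a vertex, or changing $r$ by one, changes either dimension by at most $2N$.
So we may assume that $\ell$ divides $r$ and the size of each part.
Then $F$ arises from a graph $F_0$ on $N/\ell$ vertices by replacing each vertex with $\ell$ copies,
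and $\widetilde F=\widetilde F_0^{(\ell)}$.

Specialize $U$ to a block diagonal matrix with $\ell$ independent generic blocks of size $N/\ell\times r/\ell$, one for each copy of the vertex set.
This cannot decrease the dimension of the stress space. Each off-diagonal block of a stress is now a rectangular stress of
$\widetilde F_0$ in rank $r/\ell$. By Corollary \ref{cor:blow},
\[
\sigma_r^\theta(F)\le\binom\ell2\sigma_{r/\ell}(\widetilde F_0)+\frac{N^2}\ell
\le\tfrac12\sigma_r(\widetilde F)+\eps N^2+o(N^2).\qedhere
\]
\end{proof}

Changing $r$ by one changes ranks by $O(N)$. So the formula also holds for rigidity in dimension $r$, as stated in the introduction.

\section{Expanders}\label{sec:exp}

We show that Theorem \ref{thm:flats} forces the closure of an expander with enough edges to be almost complete.
Lemma \ref{lem:sparse} then produces a large complete subgraph, which absorbs the remaining vertices.
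This three-step plan goes back to work on random graphs \cite{LNPR,PP}.

\begin{lemma}\label{lem:sparse}
Let $s\le\min(m,n)$. Let $Y\subseteq[m]\times[n]$ have at most $s^2$ elements, with at most $s/4$ in each row and column.
For a generic pair of $s$-dimensional subspaces $W_1\subseteq\cc^m$ and $W_2\subseteq\cc^n$, no nonzero matrix supported on $Y$ vanishes as a
bilinear form on $W_1\times W_2$.
\end{lemma}
\begin{proof}
A matrix of rank $\rho\ge1$ is determined by a suitable choice of $\rho$ rows and $\rho$ columns.
So, up to scaling, the matrices of rank $\rho$ supported on $Y$ form a family of dimension less than $\min(s^2,\rho s/2)$.

Fix such a matrix $Z$, and represent $W_1,W_2$ by matrices $w_1,w_2$ with $s$ columns. Write $\rho=a+b$.
Requiring $w_1^TZ$ to have rank $a\le s$ has codimension $(s-a)b$. Requiring $w_1^TZw_2=0$ then imposes $as$ conditions on $w_2$.
If $b\ge s$, the total $(s-a)b+as$ is at least $s^2$. If $b<s$, then $ab\le s(a+b)/2$, so the total is at least $\rho s/2$.
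Hence the pairs admitting some $Z$ lie in a proper subvariety.
\end{proof}

We treat two situations together. In the first, the ground set $\calE$ is $\binom{[N]}2$. We put $d=r$ if $\theta=-1$ and $d=r-1$ if $\theta=1$,
and we assume $1\le d<N$. The rank of $\calE$ is $R=dN-\binom{d+1}2$.
In the second, $\calE$ is the complete bipartite graph $K_{n,n}$, with $N=2n$, $\theta=-1$ and $d=r\le n$. Its rank is $R=r(2n-r)$.
In both, adding a vertex with $d$ edges raises the rank by $d$.
For a regular graph $G\subseteq\calE$, let $\lambda(G)$ be the second largest singular value of its adjacency matrix in the first situation,
and of its biadjacency matrix in the second.

\begin{thm}\label{thm:exp}
For every $\eps>0$ there is $\eta>0$ such that every $k$-regular graph $G\subseteq\calE$ with $\lambda(G)\le\eta k$ and
$|G|\ge(1+\eps)R$ spans $\calE$.
\end{thm}
\begin{proof}
Assume $\eps\le1$ and $G\ne\calE$. Then $\lambda(G)\ge1$, so $N>k\ge1/\eta$ is large.
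Put $\zeta=\eps/50$, and let $H$ be the closure of $G$.
Apply Theorem \ref{thm:flats} to $H$ with a small parameter $\delta=\delta(\eps)$, and put $\beta=|F\cap\calE|/|\calE|$.

The symmetries of the matroid act transitively on $\calE$. So a random image of a fixed basis of $\calE$ meets $F$ in $\beta R$ elements on average,
and $\rk_r^\theta(F)\ge\beta R$.
By the expander mixing lemma, each block contains its proportional share of the edges of $G$, up to an error of $2\eta|G|$.
Since $|\calE|\ge N^2/4$, for small $\eta$ we get $|G\cap I|\ge(1-\beta-5\delta)|G|$. Now \eqref{eq:lower} gives
\[
R\ge\beta R+(1-\beta-5\delta)|G| .
\]
Together with $|G|\ge(1+\eps)R$, this implies $1-\beta\le10\delta/\eps$.
We choose $\delta$ so that $|\calE\setminus H|\le\zeta^2N^2/2$.

At most $\zeta N$ vertices meet more than $\zeta N$ pairs of $\calE\setminus H$. Let $A$ be the set of the other vertices.
We claim that $H$ contains every pair of $\calE$ inside $A$. Suppose not, and restrict a suitable flex of $H$ to $A$.
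This gives a nonzero matrix $Z$, supported on pairs of $\calE\setminus H$, that vanishes on $U_1^\perp\times U_2^\perp$.
In the first situation $U_1=U_2$ is the restriction of $U$ to $A$. In the second, $U_1$ and $U_2$ are its restrictions to the two sides of $A$.

Put $s=\lfloor\sqrt\eps N/10\rfloor$. The number $|\calE|-R$ equals $\binom{N-d}2$ or $(n-r)^2$, and it is at least $\eps|\calE|/2$.
It follows that $U_1^\perp$ and $U_2^\perp$ have dimension at least $2s$.
Since $U$ is generic, they contain a generic pair of $s$-dimensional subspaces.
The support of $Z$ has at most $\zeta^2N^2\le s^2$ elements, with at most $\zeta N\le s/4$ in each row and column.
This contradicts Lemma \ref{lem:sparse} and proves the claim.

Enlarge $A$ to a maximal set with the property in the claim, and suppose that its complement $S$ is nonempty.
By the mixing lemma, the subgraph of $G$ induced on $S$ has average degree at most $(\zeta+\eta)k$.
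Since $R\ge dN/2$, we have $k\ge(1+\eps)d$. So some vertex of $S$ has at least $(1-\zeta-\eta)k\ge d$ neighbors in $A$.
Adding this vertex with $d$ of its edges raises the rank by $d$, so the result spans all pairs of $\calE$ on the larger set.
This contradicts maximality. Hence $H\supseteq\calE$.
\end{proof}

For $\theta=1$ this is the statement about rigidity in the introduction. To obtain unique completion we use
the following variant of the stress criterion of \cite{KTT}.

\begin{lemma}\label{lem:unique}
If $E\subseteq[m]\times[n]$ is spanning in rank $r+1\le\min(m,n)$, then a generic matrix $M$ of rank $r$ is the only matrix of rank at
most $r$ with its entries on $E$.
\end{lemma}
\begin{proof}
Write $M=UV^T$. Let $P$ and $Q$ be the common left and right kernels of the stresses in rank $r$. They contain the columns of $U$ and $V$.
For new generic vectors $u$ and $v$, the map $\omega\mapsto(\omega v,\omega^Tu)$ on these stresses has as its kernel the stresses in rank $r+1$.
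So its rank is
\[
\rk_{r+1}(E)-\rk_r(E)\ge m+n-2r-1>0 .
\]
Its image lies in the hyperplane $\{(x,y):u\cdot x=v\cdot y\}$ of $P^\perp\oplus Q^\perp$.
It follows that $\dim P=\dim Q=r$ and that $E$ is spanning in rank $r$.

Let $M'=U'V'^T$ agree with $M$ on $E$. The closure of the projection of the determinantal variety to $\cc^E$ is smooth at the image of $M$,
and the stresses annihilate its tangent space there. The differential of the parametrization at $(U',V')$ maps into this tangent space.
So every stress annihilates $U'$ and $V'$, and $M'-M\in P\otimes Q$.
Thus $M'-M$ is tangent to the determinantal variety at $M$ and vanishes on $E$. Since $E$ is spanning, $M'=M$.
\end{proof}

\begin{cor}\label{cor:unique}
For every $\eps>0$ there is $\eta>0$ with the following property. If $E\subseteq[n]\times[n]$ is $k$-regular, $\lambda(E)\le\eta k$, $r\le n$ and
$|E|\ge(1+\eps)r(2n-r)$, then a generic matrix of rank $r$ is uniquely determined by its entries in $E$.
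\end{cor}
\begin{proof}
Assume that $\eps\le1$ and that $E$ is not complete, so $k\ge1/\eta$. The count forces $r<n$. We have
$|E|\ge(1+\eps/2)(r+1)(2n-r-1)$. For $r\ge3/\eps$ this follows from the hypothesis, and for smaller $r$ it follows from $k\ge1/\eta$.
Apply Theorem \ref{thm:exp} in rank $r+1$, and then Lemma \ref{lem:unique}.
\end{proof}

\end{document}
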